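# Exact Limits of Guaranteed Transient Performance in Adaptive Control of Systems with Unknown Time-varying Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how closely an adaptive controller can follow, in both input and state and for all time, a reference controller that knows the plant. The plant may vary arbitrarily fast, with unmatched uncertainty, unstable zero dynamics and an unknown control direction. For linear plants whose reference controller depends on the unknown parameters, we find the exact order of the smallest error that any causal controller can guarantee, as a function of the speed of variation, the sampling period, the sensor noise and the actuator rate limit. A least-squares controller with a small probing signal attains this order, and it also gives arbitrarily small errors for smooth control-affine nonlinear plants. We further show that nominal accuracy cannot be decoupled from tolerance of noise, and we find the exact trade-off for parameters with a bounded first derivative.

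## 1 Introduction

This paper presents matching upper and lower bounds on the transient performance of adaptive control for rapidly time-varying systems. Performance is the $\mathcal L_\infty$ distance of the input and the state from those of a reference system, in which the controller is told the current plant. Suppose that the information used by this controller appears after $k$ differentiations of the output, and that it has $p$ further time derivatives, of sizes $\Omega,\dots,\Omega^p$. Let the output be sampled with period $T$ and noise of size $\delta$, and let $|\dot u|\le R$. For linear plants, under the assumptions stated below, the best error that can be guaranteed is of order

$$
\lambda^{p/2}+\frac{\Omega}{R}\,\lambda^{p-1},\qquad \lambda=\Omega T+(\Omega^k\delta)^{1/(k+p)}, \tag{1}
$$

whenever this quantity is small.

Classical adaptive control of general linear plants requires the unknown part of the variation to be slow [3]. Designs for fast variation, and designs that recover a nominal transient, rely on stable zero dynamics or on a triangular structure [4]–[9]. Simard, Nielsen and Miller [10] allow fast variation, jumps and unstable zero dynamics. They prove exponential stability for plants of relative degree one with a single unknown parameter. We know of no earlier uniform transient guarantee under fast variation that is free of such structural conditions, and of no matching lower bound.

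Fast adaptation tends to produce high-frequency control signals and poor robustness. Cao and Hovakimyan [1] addressed this for matched uncertainty and a measured state. Their $\mathcal L_1$ controller follows a reference system to within $O(\Gamma^{-1/2})$, where $\Gamma$ is the adaptation gain, and its input is low-pass filtered. The resulting theory [2] aims to decouple adaptation from robustness, so that performance is limited only by hardware. However, its reference controller can be rewritten as a linear feedback that does not involve the unknown parameters [11]. This leaves two questions. Do such guarantees survive when the controller must actually learn the plant? If they do, what are the hardware limits?

We answer both. Theorem 1 gives the transient guarantee for linear and nonlinear plants. Theorems 2 and 3 show that (1) is optimal among all causal controllers. For $p=1$, which is the assumption of [1], it follows that an input of bounded rate cannot give a vanishing error. In that case the errors with and without noise also have a product of order at least $\lambda$, and Theorem 4 attains this trade-off.

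Several ideas are borrowed. Fast probing with simultaneous estimation is due to Miller and Mansouri [5], [6]. Our companion model is a truncated Chen–Fliess series [12], which was used for learning control in [13], and our probe is a universal input in the spirit of [14]. The power of $\delta$ in $\lambda$ is familiar from numerical differentiation [15], and uncertainty principles for identifying varying systems appear in [16]. The lower bound uses plants that cannot be distinguished under the ideal input. This obstruction was studied by Polderman [17] and underlies the square-root regret bound of Simchowitz and Foster [18].

Section 2 collects the tools and Section 3 formulates the problem. Section 4 defines the controller. Section 5 proves the upper and lower bounds, Section 6 gives examples, and Section 7 concludes.

## 2 Preliminaries

We write $|\cdot|$ for the Euclidean norm, $a_+=\max\{a,0\}$, and

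$$
\|\xi\|_{\mathcal L_\infty}=\sup_{t\ge0}|\xi(t)|,\qquad \|\xi\|_*=\sup_{t\ge0}\int_t^{t+1}|\xi(s)|\,ds .
$$

The letter $c$ denotes positive constants that may change from line to line. Every input $u=(u_1,\dots,u_m)$ is given the additional component $u_0\equiv1$.

**Definition 1.** A *word* $w$ is a finite string over $\{0,\dots,m\}$. Its length is $|w|$, and $\#w$ is its number of nonzero letters. The *chain of depth $\ell$* driven by $u$ is the system

$$
\dot D_w=\sum_{i=0}^m u_iD_{wi}\quad(|w|\le\ell),\qquad D_w=0\quad(|w|>\ell). \tag{2}
$$

A solution is *reduced* if $D_w=0$ whenever $\#w\ge2$.

Define iterated integrals by $J_\emptyset=1$ and $J_{iw}(s)=\int_0^su_iJ_w$. Integrating (2) gives $D_\emptyset(s)=\sum_wD_w(0)J_w(s)$.

**Lemma 1.** *For each depth there exist a smooth $v$ supported in $(0,1)$ with $|v|\le1$, an integer $N$, and $\beta\in(0,1)$ with the following property. If the chain is driven by an input $\tilde v$ with $|\tilde v-v|\le\beta$ on $[0,1]$, then*

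$$
|D(0)|\le c\max_{0\le l\le N}|D_\emptyset(l/N)| .
$$

**Proof.** Take $v^*$ with $|v^*|\le1$ whose components are monotone and jump on dense, pairwise disjoint subsets of $(0,1)$. We claim that its iterated integrals are linearly independent.

Suppose $\sum a_wJ_w\equiv0$. Setting $s=0$ gives $a_\emptyset=0$. Differentiating gives $\sum_iv_i^*Q_i=0$ almost everywhere, where $Q_i=\sum_wa_{iw}J_w$ is continuous. The one-sided limits at a jump of $v_i^*$ show that $Q_i$ vanishes there. Hence $Q_i\equiv0$ for $i\ge1$, and then $Q_0\equiv0$. Induction on the depth gives $a=0$.

Consequently the matrix $[J_w(l/N)]$ has full column rank for some $N$. Its entries depend continuously on the input in $L^1[0,1]$, so its smallest singular value is bounded below on an $L^1$ neighborhood of $v^*$. Choose a smooth $v$ inside this neighborhood and take $\beta$ small. $\square$

The next lemma shows that a small multiple of $v$ remains informative when it is added to a polynomial input.

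**Lemma 2.** *Let $1\le k\le\ell$ and $p\ge0$. Take $v,N,\beta$ from Lemma 1 for depth $(p+1)\ell$, and extend $v$ with period one. Let $D$ solve the chain of depth $\ell$ on $[0,s_1]$, $1\le s_1\le2$, with*

$$
u=P+\eta\tilde v,\qquad 0<\eta\le1,\qquad|\tilde v-v|\le\beta,
$$

*where $P$ is a polynomial of degree at most $p$ and $|P|\le U$ on $[0,1]$. Then*

$$
|D_w(s)|\le c\,\eta^{-q}\max_{0\le l\le N}|D_\emptyset(l/N)|\qquad(|w|\le k,\ 0\le s\le s_1).
$$

*Here $q=k$ in general and $q=1$ for reduced solutions. The constant may depend on $U$ but not on $\eta$ or $P$.*

**Proof.** We absorb $P$ into the drift. Put $\tilde D_\emptyset=D_\emptyset$. If $\tilde D_w=\sum_{w'}\pi_{w'}D_{w'}$ with polynomials $\pi_{w'}(s)$, define

$$
\tilde D_{wi}=\sum_{w'}\pi_{w'}D_{w'i}\quad(i\ge1),\qquad
\tilde D_{w0}=\sum_{w'}\Big[\dot\pi_{w'}D_{w'}+\pi_{w'}\Big(D_{w'0}+\sum_{i\ge1}P_iD_{w'i}\Big)\Big].
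$$

Then $\frac{d}{ds}\tilde D_w=\tilde D_{w0}+\eta\sum_{i\ge1}\tilde v_i\tilde D_{wi}$.

Give the term $s^aD_{w'}$ the weight $(p+1)|w'|-a$. Appending a letter to $w$ raises every weight by at least one, and nonzero terms have weight at most $(p+1)\ell$. Thus $\tilde D_w=0$ for $|w|>(p+1)\ell$. The functions $\eta^{\#w}\tilde D_w$ therefore solve the chain of depth $(p+1)\ell$ driven by $\tilde v$. By Lemma 1 and Gronwall's inequality, they are bounded on $[0,s_1]$ by $c\max_l|D_\emptyset(l/N)|$.

If $|w|\le k$, then $\#w\le k$. Moreover, every $D_{w'}$ that occurs in $\tilde D_w$ has $\#w'\ge\#w$, so $\tilde D$ is reduced whenever $D$ is. This proves the claimed bound for $\tilde D_w$.

Finally, $\tilde D_w-D_w$ involves only shorter words and words of the same length with more nonzero letters. The map from $(D_w)_{|w|\le k}$ to $(\tilde D_w)_{|w|\le k}$ is thus triangular, with unit diagonal and bounded entries. Its inverse is bounded. $\square$

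**Lemma 3.** *Let $\xi$ be defined on $\mathbb R$, with $|\xi^{(j)}|\le b$ for $j\le k$. Suppose that $\xi^{(k)}$, which need only exist weakly, oscillates by at most $\mu\le2b$ on intervals of length $h\le1$. Then there is a smooth $\bar\xi$, equal to $\xi$ on $h\mathbb Z$, such that*

$$
|\bar\xi-\xi|\le c\mu h^k,\qquad|\bar\xi^{(j)}|\le cb\quad(j\le k),\qquad|\bar\xi^{(j)}|\le c\mu h^{k-j}\quad(k<j\le k+p).
$$

**Proof.** Convolve $\xi$ with $h^{-1}\varrho(t/h)$, where $\varrho$ is smooth, is supported in $[-1,1]$, has integral one, and has vanishing moments of orders $1,\dots,k$. Taylor's formula gives the first bound, and the second is immediate. For the third, place $k$ derivatives on $\xi$ and the rest on the kernel, whose derivatives have integral zero.

Now correct the values on $h\mathbb Z$ by disjoint smooth bumps of width $h$. Their heights are at most $c\mu h^k$, so all three bounds persist. $\square$

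## 3 Problem Formulation

Consider the plant

$$
\dot x=f_0(t,x)+\sum_{i=1}^mu_if_i(t,x),\qquad y=g(t,x),\qquad x(0)=x_0, \tag{3}
$$

where $(f,g,x_0)$ is an unknown member of a family $\mathcal P$. We call the family *linear* if its members have the form

$$
\dot x=A(t)x+B(t)u+\sigma_x(t),\qquad y=C(t)x+\sigma(t). \tag{4}
$$

Define

$$
g_\emptyset=g,\qquad g_{w0}=\partial_tg_w+(\partial_xg_w)f_0,\qquad g_{wi}=(\partial_xg_w)f_i\quad(i\ge1).
$$

Along every trajectory, the signals $Z_w=g_w(t,x(t))$ obey

$$
\dot Z_w=\sum_{i=0}^mu_iZ_{wi}. \tag{5}
$$

We call $Z(t,x)=(g_w(t,x))_{|w|\le k}$ the *local data of order $k$*, where $k\ge1$. If $y=x$, the data of order one are $x$ and the current values of all the vector fields. For a time-invariant linear plant, the data are the first $k$ Markov parameters $CA^{j-1}B$, together with the free response and its first $k$ derivatives.

A *reference controller* has access to these data:

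$$
\dot\chi=F(t,\chi,Z(t,x)),\qquad u=L\chi,\qquad\chi(0)=0. \tag{6}
$$

The smooth function $F$ and the matrix $L$ are known, and commands enter through the argument $t$. The signals of the loop (3), (6) are denoted by $x_{\rm ref},\chi_{\rm ref},u_{\rm ref},y_{\rm ref}$.

We assume $F(t,0,Z)=0$ for $t\le1$, so that the reference feedback is engaged after an idle interval. Errors made during that interval are counted, and Remark 1 removes it for $p=1$. To engage a feedback we use a fixed smooth switch $\varphi$, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$.

**Assumption 1.** There are $\rho,\gamma,d_0>0$ such that every plant in $\mathcal P$ has $|(x_{\rm ref},\chi_{\rm ref})|\le\rho$. If a signal $d$ with $\|d\|_*\le d_0$ is added to the differential equations for $(x,\chi)$, the solution stays within $\gamma\|d\|_*$ of the reference trajectory.

For a linear loop, this follows from uniform exponential stability with bounded initial states and forcing.

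**Assumption 2.** There are an integer $p\ge1$ and numbers $M,\Omega\ge1$ such that $f_i\in C^{k+p-1}$, $g\in C^{k+p}$, and the following hold for $t\ge0$.

1. For $|x|\le\rho+1$, we have $|f_i|\le M$ for $i\ge1$, the map $Z$ is $M$-Lipschitz in $x$, and
$$
|g_w(t,x)|\le M\Omega^{(|w|-k)_+}\qquad(|w|\le k+p). \tag{7}
$$
2. For $|\chi|\le\rho+1$ and $|Z_w|\le M+1$, the function $F$ and its partial derivatives up to order $p$ are bounded by $M\Omega^j$, where $j$ counts the differentiations in $t$.

Any uniform bounds on the derivatives of $f$, $g$ and $F$, however large, give Assumption 2 with $\Omega=1$. The parameter $\Omega$ makes the dependence on speed explicit.

An *adaptive controller* is any causal rule that computes $u$ from the samples $y_m(iT)=y(iT)+e_i$, where $T>0$ and $|e_i|\le\delta$. The resulting input must satisfy $u(0)=0$ and $|\dot u|\le R$. We assume $R\ge R_0=1+2|L|M$, and $R=\infty$ means no restriction. The *error* of the controller is

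$$
\sup\big(\|x-x_{\rm ref}\|_{\mathcal L_\infty}+\|u-u_{\rm ref}\|_{\mathcal L_\infty}\big), \tag{8}
$$

with the supremum taken over all plants and noise sequences. The objective is to determine $\varepsilon^*$, the infimum of (8) over all adaptive controllers.

Put $q=1$ for linear families and $q=k$ otherwise. With $\lambda$ as in (1), let

$$
\mathcal E_q=\lambda^{p/(q+1)}+(\Omega/R)^q\lambda^{p-q}.
$$

All constants below are independent of $\Omega,T,\delta,R$ and of the particular plant.

## 4 Adaptive Controller

Let $\ell=k+p-1$, and take $v,N,\beta$ from Lemma 2. They depend only on $m$, $k$ and $p$. The controller works in cycles $[t_j,t_{j+1}]$, where $t_j=jh$, and has three elements.

**Companion Model:** The model is the chain of depth $\ell$ driven by the applied input:

$$
\dot{\hat Z}_w=\sum_{i=0}^mu_i\hat Z_{wi},\qquad\hat y=\hat Z_\emptyset . \tag{9}
$$

For a linear family, only reduced solutions are used. We write $\hat Z$ for the entries with $|w|\le k$.

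**Adaptive Law:** At time $t_{j+1}$, select a solution of (9) on $[t_j,t_{j+1}]$ that minimizes

$$
\sum_{l=0}^N\big|\hat y(t_j+lh/N)-y_m(t_j+lh/N)\big|^2. \tag{10}
$$

This is a linear least-squares problem in the initial value. The continuation of this solution is the estimate used on $[t_{j+1},t_{j+2})$. On the first cycle, set $\hat Z=0$.

**Control Law:** The estimate replaces the data in (6), and a probe is added:

$$
\dot\chi=F(t,\chi,\hat Z),\qquad u=L\chi+\eta\,v(t/h),\qquad\chi(0)=0. \tag{11}
$$

**Tuning requirement:** Let $h$ be the smallest multiple of $NT$ with $\Omega h\ge\lambda$, and let

$$
\eta=\min\Big\{(\Omega h)^{p/(q+1)},\ \frac{Rh}{2\|\dot v\|_{\mathcal L_\infty}}\Big\}. \tag{12}
$$

These choices give $\lambda\le\Omega h\le(N+1)\lambda$ and $\delta\le\Omega^ph^{k+p}$. Define $E=\eta+(\Omega h)^p\eta^{-q}$. Considering the two cases of (12) separately, we obtain

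$$
(\Omega h)^{p/(q+1)}\le E\le c\,\mathcal E_q,\qquad hE\le c(h+E)\eta. \tag{13}
$$

## 5 Analysis of the Adaptive Controller

### 5.1 Closed-loop Reference System

**Lemma 4.** *Under Assumptions 1 and 2, $|\chi_{\rm ref}^{(j+1)}|\le c\,\Omega^j$ for $0\le j\le p$.*

**Proof.** The case $j=0$ is the bound on $F$. Let $j\ge1$ and assume the claim for smaller indices. By (5), the $j$th derivative of $Z_w$ along the reference trajectory is a sum of products. Each product contains one $Z_{w'}$ with $|w'|=|w|+a$, $1\le a\le j$, and derivatives of $u_{\rm ref}$ whose orders add up to $j-a$. For $|w|\le k$, it is at most $c\,\Omega^a\Omega^{j-a}$ by (7) and the induction hypothesis. Differentiating (6) $j$ times gives the claim. $\square$

We next show that (6) covers gain scheduling for uniformly controllable and observable plants in the sense of [19]. For a single-input single-output plant (4) of order $n$, put

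$$
B^{[0]}=B,\quad B^{[j+1]}=AB^{[j]}-\dot B^{[j]},\qquad C^{[0]}=C,\quad C^{[j+1]}=C^{[j]}A+\dot C^{[j]}.
$$

Let $W=[B^{[0]},\dots,B^{[n-1]}]$, $H_{ij}=C^{[i]}B^{[j]}$ and $H=[H_{ij}]_{0\le i,j<n}$. Without disturbances, $\zeta=W^{-1}x$ satisfies

$$
\dot\zeta_j=\zeta_{j-1}+a_j(t)\zeta_n\quad(1\le j\le n),\qquad \zeta_0=u,\qquad y=\sum_{j=1}^nH_{0,j-1}\zeta_j, \tag{14}
$$

where $a=W^{-1}B^{[n]}$.

**Lemma 5.** *Suppose that $x_0,\sigma_x,W,W^{-1},H^{-1}$ are uniformly bounded over the family, as are the local data of order $2n$ on bounded sets of $x$. Then the coefficients of (14) are smooth functions of these data. So is $\zeta$, up to a bounded term that vanishes without disturbances. Moreover, some reference controller with $k=2n$ satisfies Assumption 1.*

**Proof.** The function $g_{0^j10^l}$ is the $l$th derivative of $H_{j0}$. Since $\dot H_{ij}=H_{i+1,j}-H_{i,j+1}$, each $H_{ij}$ is a linear combination of data of order $i+j+1$. Also $a=H^{-1}(H_{in})_{0\le i<n}$. The vector $H^{-1}(g_{0^j})_{0\le j<n}$ equals $\zeta$ plus a bounded disturbance term. This proves the first two claims.

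Take $\chi=u=\zeta_0$ and

$$
\dot\chi=-\varphi(t)\sum_{j=0}^n\binom{n+1}{j}\kappa^{n+1-j}\zeta_{n-j},
$$

with $\zeta_1,\dots,\zeta_n$ evaluated from the data as above. For $t\ge2$ and $\kappa\ge1$, the homogeneous loop in the variables $\kappa^{-j}\zeta_{n-j}$ has the matrix $\kappa A_0+O(1)$, where $A_0$ is the companion matrix of $(s+1)^{n+1}$. A quadratic Lyapunov function for $A_0$ gives uniform exponential stability for large $\kappa$. The disturbances add only bounded forcing. $\square$

### 5.2 Bounded Error Signal

**Lemma 6.** *Let Assumption 2 hold. Let $h\le1$ be a multiple of $NT$, and let $\delta\le\Omega^ph^{k+p}$ and $0<\eta\le1$. Suppose that $|x|\le\rho+1$ and $|u|\le|L|(\rho+1)+2$ on $[0,t^*]$. Suppose also that there are polynomials $P_j$ of degree at most $p$ with*

$$
|u(t)-P_j(t)-\eta v(t/h)|\le\beta\eta\quad\text{on }[t_j,t_{j+2}]\cap[0,t^*]. \tag{15}
$$

*Then the estimator (9), (10) satisfies*

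$$
|\hat Z(t)-Z(t,x(t))|\le c(\Omega h)^p\eta^{-q}\qquad(h\le t\le t^*).
$$

**Proof.** Fix $j$ with $t_{j+1}\le t^*$ and work on the interval in (15). Let $Z^*$ solve (9) with the true initial values $Z_w(t_j)$. This solution is reduced when the plant is linear.

For $|w|=\ell$, the entry $Z_w^*$ is constant, while $|\dot Z_w|\le c\,\Omega^p$ by (5) and (7). Successive integration gives

$$
|Z_w-Z_w^*|\le c\,\Omega^ph^{k+p-|w|}\qquad(|w|\le\ell). \tag{16}
$$

Thus $Z^*$ is a candidate in (10) with residuals at most $c\,\Omega^ph^{k+p}$. Let $\Delta$ be the minimizing solution minus $Z^*$. At the samples used in (10), we then have $|\Delta_\emptyset|\le c\,\Omega^ph^{k+p}$.

The functions $D_w(s)=h^{|w|}\Delta_w(t_j+hs)$ solve (2) with the input $u(t_j+hs)$. By (15), this input has the form required in Lemma 2, with a uniformly bounded polynomial. Hence

$$
|\Delta_w|\le c\,\eta^{-q}\Omega^ph^{k+p-|w|}\qquad(|w|\le k).
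$$

Adding (16) completes the proof. $\square$

### 5.3 Transient Performance

**Theorem 1.** *Under Assumptions 1 and 2 there is $E_0>0$ with the following property. If $\mathcal E_q\le E_0$, then for every plant and every admissible noise the controller (9)–(12) respects the rate limit and gives*

$$
\|x-x_{\rm ref}\|_{\mathcal L_\infty}+\|u-u_{\rm ref}\|_{\mathcal L_\infty}\le c\,\mathcal E_q .
$$

**Proof.** By (13), the numbers $E$, $\eta$ and $h\le\Omega h$ are small when $E_0$ is small. For the analysis, define

$$
P_j(t)=L\chi(t_j)+\sum_{a=1}^pu_{\rm ref}^{(a)}(t_j)\frac{(t-t_j)^a}{a!}.
$$

Consider any interval $[0,t^*]$ on which the solution exists and

$$
|(x,\chi)-(x_{\rm ref},\chi_{\rm ref})|\le1,\qquad|L\chi(t)-P_j(t)|\le\beta\eta\quad(t_j\le t\le t_{j+2},\ j\ge0). \tag{17}
$$

Both conditions hold at $t=0$. Lemma 6 gives $|\hat Z-Z(t,x)|\le cE$ for $h\le t\le t^*$. In particular, $\hat Z$ stays in the region where $F$ obeys the bounds of Assumption 2.

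The pair $(x,\chi)$ solves the reference equations with the perturbation

$$
d=\Big(\eta\sum_{i\ge1}v_i(t/h)f_i(t,x),\ \ F(t,\chi,\hat Z)-F(t,\chi,Z(t,x))\Big).
$$

For $t\le1$ we have $\chi=0$, so the second component vanishes. This covers the first cycle. Hence $|d|\le cE$ on $[0,t^*]$. Extend $d$ by zero. Assumption 1 and the Lipschitz bounds on $F$ and $Z$ then give

$$
|(x,\chi)-(x_{\rm ref},\chi_{\rm ref})|\le cE,\qquad|\dot\chi-\dot\chi_{\rm ref}|\le cE. \tag{18}
$$

By (18), Taylor's formula, Lemma 4 and (13),

$$
|L\chi(t)-P_j(t)|\le c\big(hE+h(\Omega h)^p\big)\le chE\le c(h+E)\eta .
$$

For small $E_0$, both inequalities in (17) therefore hold with their right-hand sides halved. The closed-loop state remains bounded on bounded intervals, and $x$ and $\chi$ are continuous. Thus the solution cannot cease to exist or to satisfy (17) at a finite time.

It follows that (18) holds for all $t\ge0$, and $|u-u_{\rm ref}|\le cE+\eta$. Now use $E\le c\,\mathcal E_q$. Finally, $|\dot u|\le|L|M+R/2\le R$. $\square$

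**Remark 1.** For $p=1$, after enlarging $R_0$, the idle interval can be dropped and $F$ need only be measurable in $t$. Take $P_j=L\chi(t_j)$. Then $|L\chi-P_j|\le ch$, which by (12) is at most $\beta\eta/2$ for small $h$ and large $R$. The first cycle adds at most $ch\le c\eta$ to $\|d\|_*$, so the first bound in (18) is unchanged.

### 5.4 Limits of Performance

A lower bound requires that there be something to learn. The next assumption says that the reference feedback depends on a parameter that is invisible in the first $k-1$ Markov parameters. In this assumption $p=0$ is allowed.

**Assumption 3.** The family $\mathcal P$ contains the plants

$$
\dot x=A_\theta x+B_\theta u,\qquad y=C_\theta x+\sigma(t),\qquad x(0)=0,
$$

for all constants $\theta$ in an interval and all smooth $\sigma$ with

$$
|\sigma^{(j)}|\le\Omega^{(j-k)_+}\qquad(0\le j\le k+p). \tag{19}
$$

Their first $k-1$ Markov parameters do not depend on $\theta$. On these plants the reference controller is $u_{\rm ref}=K_\theta(s)[\varphi y_{\rm ref}]$, where $K_\theta$ is strictly proper and is not constant in $\theta$. The realizations of plant and controller are $C^1$ in $\theta$ and do not depend on $\Omega$.

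**Theorem 2.** *Under Assumption 3 there are $c,\bar\varepsilon>0$ with the following property. Let $\lambda\le1$. Suppose that a controller has error at most $\varepsilon_0$ without noise and at most $\varepsilon_\delta$ with noise of size $\delta$, where $0<\varepsilon_0\le\varepsilon_\delta\le\bar\varepsilon$. Then*

$$
\varepsilon_\delta\,\min\{\varepsilon_0,\ R\lambda/\Omega\}\ge c\,\lambda^p. \tag{20}
$$

**Proof.** In this proof let $h=\max\{T,(\delta/\Omega^p)^{1/(k+p)}\}$, so that $\lambda/2\le\Omega h\le\lambda$. Let $\|\cdot\|$ be the supremum norm on $[0,3]$, and let $G_\theta$ be the plant transfer function. Subscripts $a$ and $b$ refer to two plants that we now construct.

*The first plant.* Choose an interior point $\theta_a$ at which $\partial_\theta K\ne0$. The rational matrix $(\partial_\theta K)(I-G_aK_a)^{-1}$ is nonzero, and its impulse response is analytic. We can therefore fix a smooth $\sigma_a$ supported in $(2,4)$, with derivatives of orders $0,\dots,k+p$ bounded by $1/2$, such that the reference signals

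$$
y_a=(I-G_aK_a)^{-1}\sigma_a,\qquad u_a=K_ay_a
$$

satisfy $\|(\partial_\theta K)y_a\|>0$. These signals are smooth, and $\varphi y_a=y_a$. For $\theta_b=\theta_a+\nu$ and all small $\nu>0$,

$$
\|(K_b-K_a)y_a\|\ge c_1\nu. \tag{21}
$$

Run the adaptive controller on $(\theta_a,\sigma_a)$ without noise, and write its input as $u=u_a+\tilde u$. On $[0,4]$ we have $|\tilde u|\le\varepsilon_0$ and $|\dot{\tilde u}|\le cR$, and $\tilde u(0)=0$.

*The second plant.* Fix a smooth $\psi$, equal to $1$ for $t\le3$ and to $0$ for $t\ge4$. Put

$$
\xi=\psi\,(G_b-G_a)\tilde u,
$$

extended by zero to $t<0$. The impulse response of $G_b-G_a$ and each of its derivatives are $O(\nu)$ on $[0,4]$. Its derivatives of orders below $k-1$ vanish at zero. Hence $|\xi^{(j)}|\le c\nu\varepsilon_0$ for $j\le k$. If $R$ is finite, $\xi^{(k)}$ also has Lipschitz constant $c\nu R$. Apply Lemma 3 with

$$
\mu=c\nu\min\{\varepsilon_0,Rh\},
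$$

and define

$$
\sigma_b=\sigma_a-\psi\,(G_b-G_a)u_a-\bar\xi .
$$

Suppose, for a contradiction, that

$$
\mu\le c_2(\Omega h)^p, \tag{22}
$$

where $c_2$ is a small constant. The middle term of $\sigma_b$ has derivatives $O(\nu)$. The derivatives of $\bar\xi$ up to order $k$ are $O(\nu\varepsilon_0)$. For $k<j\le k+p$,

$$
|\bar\xi^{(j)}|\le c\,c_2\,\Omega^{j-k}(\Omega h)^{k+p-j}\le\tfrac14\Omega^{j-k}.
$$

Thus $\sigma_b$ satisfies (19) when $\nu$ is small.

*The controller cannot distinguish the plants.* Under the same input $u$, the two outputs on $[0,3]$ differ by

$$
(G_bu+\sigma_b)-(G_au+\sigma_a)=\xi-\bar\xi .
$$

If $h=T$, this difference vanishes at every sample. Otherwise it is at most $c\mu h^k\le\Omega^ph^{k+p}=\delta$, and admissible noise cancels it. In either case, causality forces the controller to apply $u$ to the second plant up to time $3$. The reference input $u_b$ of that plant must therefore satisfy $\|u_b-u_a\|\le2\varepsilon_\delta$.

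*The reference inputs differ.* On $[0,3]$, the second reference output is $y_b=y_a+G_b(u_b-u_a)-\bar\xi$. Since $u_b=K_b[\varphi y_b]$,

$$
(K_b-K_a)y_a=u_b-u_a-K_b\big[\varphi\big(G_b(u_b-u_a)-\bar\xi\big)\big].
$$

The right-hand side has norm at most $c_3\varepsilon_\delta$, with $c_3$ independent of $\nu$. Take $\nu=2c_3\varepsilon_\delta/c_1$, which is small if $\bar\varepsilon$ is. This contradicts (21). Hence (22) fails for this $\nu$, which gives (20). $\square$

**Remark 2.** The proof uses only disturbances supported in $[0,6]$. Such a disturbance can be written as $\vartheta(t)x_{n+1}$, where $\dot x_{n+1}=-x_{n+1}$, $x_{n+1}(0)=1$, and $\vartheta$ obeys (19) up to a constant. The same obstruction therefore arises from parameter variation alone.

**Theorem 3.** *Let Assumptions 1–3 hold, and suppose that the family is linear or that $k=1$. Whenever $\mathcal E_1\le E_0$,*

$$
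\frac1c\Big(\lambda^{p/2}+\frac\Omega R\lambda^{p-1}\Big)\ \le\ \varepsilon^*\ \le\ c\Big(\lambda^{p/2}+\frac\Omega R\lambda^{p-1}\Big).
$$

*Under Assumption 3 alone, $\varepsilon^*\ge c^{-1}\min\{1,\mathcal E_1\}$ for all $\Omega,T,\delta,R$. In particular, for $p=0$ no choice of hardware makes the error small.*

**Proof.** The upper bound is Theorem 1 with $q=1$. If $\lambda\le1$, apply Theorem 2 with $\varepsilon_0=\varepsilon_\delta=\varepsilon$, where $\varepsilon>\varepsilon^*$. Either $\varepsilon>\bar\varepsilon$, or both $\varepsilon^2\ge c\lambda^p$ and $\varepsilon\ge c(\Omega/R)\lambda^{p-1}$.

If $\lambda>1$, decrease $\delta$ and divide $T$ by an integer so that $1/4\le\lambda\le1$. This cannot increase $\varepsilon^*$, and the previous case bounds the new value below by a constant. $\square$

By (20), a controller with noise-free error $\varepsilon_0$ has an error of order at least one once $\lambda^p$ is comparable to $\varepsilon_0$. For $p=1$, the whole trade-off is attained.

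**Theorem 4.** *Let Assumptions 1 and 2 hold with $p=q=1$, and let $R=\infty$. Suppose that $\sqrt{\Omega T}\le\eta\le\sqrt\lambda$ and that $\lambda/\eta$ is sufficiently small. Then a single controller has error at most $c\eta$ without noise and at most $c\lambda/\eta$ with noise of size $\delta$.*

**Proof.** Choose $h$ as in Section 4, and put $h'=NT$ and $\eta'=\beta\eta/2$. Let $\alpha>0$ be a small constant. If $h'\ge\alpha h$, then $\sqrt\lambda\le c\eta$, and Theorem 1 suffices.

Otherwise apply

$$
u=L\chi+\eta v(t/h)+\eta'v(t/h'),
$$

and run two estimators (9), (10): a slow one with cycle $h$ and a fast one with cycle $h'$. The estimate supplied to $F$ will lie in the set $\{|Z_w|\le M\}$. Hence $|\dot\chi|\le M$ as long as $(x,\chi)$ is within distance one of the reference trajectory.

Over two slow cycles, $u-\eta v(t/h)$ stays within $ch+\eta'$ of a constant. This is at most $\beta\eta$, because $h/\eta\le c\lambda/\eta$ is small. Over two fast cycles, $u-\eta'v(t/h')$ varies by at most $ch'+c\alpha\eta\le\beta\eta'$. Lemma 6 now bounds the error of the slow estimate by $c_4\lambda/\eta$. Without noise, it also bounds the error of the fast estimate by $c\,\Omega T/\eta\le c\eta$.

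Project the fast estimate onto the ball of radius $c_4\lambda/\eta$ about the slow estimate, then onto $\{|Z_w|\le M\}$, and supply the result to $F$. Both sets are convex and contain the true data for $t\ge h$. The resulting estimation error is thus at most $2c_4\lambda/\eta$, and at most $c\eta$ without noise.

The perturbation $d$ in the proof of Theorem 1 is accordingly $O(\lambda/\eta)$, and $O(\eta)$ without noise. Assumption 1 gives both bounds and shows that distance one is never reached. $\square$

### 5.5 Design Guidelines

For $p=1$, Theorem 3 says that a small error $\varepsilon$ is attainable if and only if, up to constants,

$$
T\lesssim\frac{\varepsilon^2}{\Omega},\qquad\delta\lesssim\frac{\varepsilon^{2k+2}}{\Omega^k},\qquad R\gtrsim\frac\Omega\varepsilon .
$$

No surplus in one of these resources compensates for a shortage in another. In particular, the error has a floor of order $\Omega/R$ even with perfect sensors. For $p\ge2$ this floor disappears.

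A measurement delay of at most $\tau$, constant or not, acts as noise of size $c\tau$, since $\dot y$ is bounded under (17). Theorem 1 therefore covers it with $\delta$ replaced by $\delta+c\tau$.

## 6 Examples

**A rapidly varying gain and an unstable zero.** Let $(A,B,C)$ be a minimal realization of

$$
G(s)=\frac{s-2}{(s-1)(s+1)^k}.
$$

Consider $\dot x=Ax+B\theta(t)u$ and $y=Cx+\sigma(t)$, with $|x_0|\le1$. Let $\sigma$ satisfy (19), and let $1\le\theta(t)\le5$ with $|\theta^{(j)}|\le\Omega^j$ for $1\le j\le p$. The gain is part of the local data, because $\theta=g_{0^{k-1}1}$. Also $g_{0^j10^l}=CA^jB\,\theta^{(l)}$ vanishes for $j<k-1$, so (7) holds.

Fix a strictly proper $K(s)$ that stabilizes $G$, and use the filter of [1] in the reference controller:

$$
\dot u=-\kappa(\theta(t)u-u^*),\qquad u^*=K(s)[\varphi y].
$$

Let $X$ consist of $x+Bu/\kappa$ and the state of $K$. For $t\ge2$ and $\sigma=0$, the vector $X$ obeys a fixed Hurwitz system driven by $u/\kappa$. Moreover, $\frac d{dt}(u^2/\kappa)\le-u^2+c|X|^2$. A Lyapunov function for the Hurwitz system, plus a small multiple of $u^2/\kappa$, proves exponential stability for large $\kappa$, uniformly in $\theta(\cdot)$.

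For constant $\theta$ the controller is $K_\theta(s)=\kappa K(s)/(s+\kappa\theta)$. Thus Assumptions 1–3 hold uniformly in $\Omega$, and the optimal error has the order (1).

The dependence on $\theta$ cannot be removed by another linear design. By the gain margin theorem [20], one time-invariant linear controller stabilizes $\theta G$ for all $\theta\in[\theta_-,\theta_+]$ only if $\theta_+/\theta_-<4$.

**General gain scheduling.** Take any smooth curve of time-invariant plants $G_\theta$ with strictly proper stabilizing controllers $K_\theta$, subject to the disturbances (19). Let $k$ be the index of the first Markov parameter that depends on $\theta$. Restrict $\theta$ to a compact interval on which some entry of this Markov parameter has a nonvanishing derivative. Then $\theta$ is a smooth function of the data, and Theorem 3 applies unless $K_\theta$ is constant there.

For pole placement on $G_\theta=1/(s^n-\theta)=s^{-n}+\theta s^{-2n}+\cdots$, this gives $k=2n$. So the order $2n$ needed in Lemma 5 to recover the coefficients cannot be lowered.

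**Matched uncertainty.** The plant of [1] is $\dot x=A_mx+b(\omega u+\theta^\top(t)x+\sigma(t))$ with $y=x$. With a first-order filter, its reference controller is

$$
\dot u=-\kappa\big(b^+(g_0+g_1u-A_mx)-k_gr(t)\big),
$$

where $b^+$ is a left inverse of $b$. Here $k=p=1$, and $\Omega$ bounds $\dot\theta$ and $\dot\sigma$. The small-gain condition of [1] gives Assumption 1. For $\delta=0$ and $R=\infty$, Theorem 1 and Remark 1 give the error $O(\sqrt{\Omega T})$. This is the order obtained in [1], with $1/T$ in place of $\Gamma$.

Since $g_0+g_1u=\dot x$, this reference feedback does not depend on the unknown parameters. The lower bound does not apply to it, which is consistent with the absence of probing in [1].

## 7 Conclusion

Guaranteed transient performance for both input and state is possible under arbitrarily fast smooth variation, without matching or minimum-phase conditions. When the reference feedback depends on the unknown plant, the price is given exactly by (1) for linear plants and for nonlinear plants with $k=1$. Accuracy beyond that level in the absence of noise must be paid for in tolerance of noise.

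The guarantees concern bounded sets of initial states and sufficiently small $\mathcal E_q$, and the constants have not been optimized. For nonlinear plants with $k\ge2$, we have not determined whether the exponent $p/(k+1)$ in Theorem 1 is optimal.
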